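\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\Op}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainth}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Core-compactness of lattices of open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct spaces which are not core-compact although their lattices of open sets are core-compact in the Scott topology, and we prove that no such space is Hausdorff. This solves a problem of Jordan and Mynard.
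\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem going back to Day and Kelly \cite{DK}, a topological space $X$ is exponentiable if and only if its lattice of open sets $\Op(X)$ is continuous. Such spaces are called core-compact. The Scott topology of a continuous lattice is locally compact, so core-compactness passes from $X$ to $\Op(X)$. In this paper we decide whether it also passes back.

A subset $U$ of a poset $P$ is {\em Scott-open} if it is an upper set that meets each up-directed set whose supremum exists and belongs to $U$. By $\Sigma P$ we denote the poset $P$ with the topology of Scott-open sets. The lattice $\Op(X)$ is ordered by inclusion. For $V,U\in\Op(X)$ we write $V\ll U$ if each open cover of $U$ has a finite subfamily covering $V$. Compact spaces are not assumed to be Hausdorff.

A topological space $X$ is called
\begin{itemize}
\item {\em core-compact} if for any open set $U$ and point $x\in U$ there is an open set $V$ with $x\in V\ll U$;
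\item {\em locally compact} if each point has a base of compact neighborhoods;
\item {\em sober} if each irreducible closed set is the closure of a unique point;
\item a {\em $KC$-space} if all compact subsets of $X$ are closed.
\end{itemize}
Locally compact spaces are core-compact. Hofmann and Lawson \cite{HL} proved the converse for sober (in particular, for Hausdorff) spaces. More information on these notions can be found in \cite{GHKLMS}.

The following problem was posed in 2010 by Jordan and Mynard \cite[Problem 7]{JM}.

\begin{problem}[Jordan, Mynard]\label{prob:JM}
Is there a topological space $X$ such that $\Sigma\Op(X)$ is core-compact but $X$ is not?
\end{problem}

Their partial answer uses two notions from \cite{DGL} and \cite{DM}. A space $X$ is {\em consonant} if the families $\{U\in\Op(X):K\subset U\}$, with $K\subset X$ compact, form a base of $\Sigma\Op(X)$. It is {\em infraconsonant} if the operation of intersection on $\Sigma\Op(X)$ is jointly continuous at $(X,X)$. The next statement combines Theorem 9 and Corollary 11 of \cite{JM}.

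\begin{theorem}[Jordan, Mynard]
If $\Sigma\Op(X)$ is core-compact, then $X$ is infraconsonant. If in addition $X$ is consonant, then $X$ is locally compact.
\end{theorem}

For two related hyperspaces core-compactness does descend to the base space. Lyu, Chen and Jia \cite{LCJ} showed that the Smyth powerspace of $X$ is core-compact only if $X$ is locally compact. Chen, Kou and Lyu \cite{CKL} showed that $\Sigma P$ is core-compact if and only if so is the Scott space of its lattice of closed sets. As far as we know, Problem~\ref{prob:JM} has remained open, even for Hausdorff spaces.

By a {\em compact semilattice} we mean a compact Hausdorff space with a continuous, associative, commutative and idempotent operation $(x,y)\mapsto xy$, ordered by $x\le y$ iff $xy=x$. We say that $\Op(X)$ is {\em a compact (metrizable) semilattice} if it has a compact Hausdorff (metrizable) topology for which the operation of intersection is jointly continuous.

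Our first result answers Problem~\ref{prob:JM} affirmatively.

\begin{mainth}\label{main1}
There are spaces $X$ and $Y$ such that
\begin{enumerate}
\item $X$ is a sober $KC$-space which is not core-compact;
\item $Y$ is an infinite countable $T_0$-space in which $V\ll Y$ holds only for $V=\emptyset$;
\item $\Op(X)$ and $\Op(Y)$ are compact metrizable semilattices;
\item $\Sigma\Op(X)$ and $\Sigma\Op(Y)$ are second-countable and locally compact, and hence core-compact.
\end{enumerate}
\end{mainth}

Sobriety and the $KC$ property both follow from the Hausdorff axiom. Our second result shows that they cannot be strengthened to this axiom.

\begin{definition}
For a point $x$ of a space $X$ let $\theta(x)$ be the intersection of all closed neighborhoods of $x$. A space $X$ is {\em core-compactly generated} \cite{ELS} if a set $U\subset X$ is open whenever $p^{-1}(U)$ is open for all continuous maps $p:C\to X$ with core-compact domain.
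\end{definition}

\begin{mainth}\label{main2}
A space $X$ with core-compact $\Sigma\Op(X)$ is core-compact in each of the following cases:
\begin{enumerate}
\item $X$ is Hausdorff;
\item each $x\in X$ has a base of compact open neighborhoods in the subspace $\theta(x)$;
\item $X$ is core-compactly generated.
\end{enumerate}
\end{mainth}

Case (3) is an easy consequence of the theory developed in \cite{ELS}, and we include it to complete the picture. For every space $X$ we have the implications
$$
\mbox{$X$ is core-compact}\ \Ra\ \mbox{$\Op(X)$ is a compact semilattice}\ \Ra\ \mbox{$\Sigma\Op(X)$ is core-compact}.
$$
The first is witnessed by the Lawson topology \cite[Section VI-3]{GHKLMS}, and the second is Corollary~\ref{c:lc} below. By Theorem~\ref{main1} the first implication cannot be reversed. By Theorem~\ref{main2}, for Hausdorff spaces all three properties are equivalent to local compactness.

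One auxiliary step uses the method by which Banakh and Bardyla \cite[Lemmas 4.2 and 5.1]{BB} proved the closedness of complete semilattices. One arranges neighborhoods so that arbitrarily long finite products stay in a prescribed set, and then passes to infima and lower limits of these products. In Section~\ref{s:upper} this method recovers the Scott topology of a compact semilattice, a fact due to Lawson \cite{L73}. In Section~\ref{s:key} a similar passage to an infimum occurs in $\Sigma\Op(X)$, where the relation $\ll$ takes over the role of closure.

The examples are built in Sections~\ref{s:space} and \ref{s:compact}. They measure finite sets on a logarithmic scale, an idea taken from Lawson's compact semilattices without small subsemilattices \cite{L70}, see also \cite[Section VI-4]{GHKLMS}. The new point is to obtain such a semilattice as the lattice of all open sets of a space. The two theorems are proved in Section~\ref{s:proof}.

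\section{Upper sets in compact semilattices}\label{s:upper}

Throughout this section $S$ is a compact semilattice. For $A\subset S$ we write ${\uparrow}A$ and ${\downarrow}A$ for the upper and lower sets generated by $A$.

\begin{lemma}\label{l:mono}
Each non-empty up-directed set $A\subset S$ has $\sup A\in\overline A$, and each non-empty down-directed set $A\subset S$ has $\inf A\in\overline A$. In particular, each non-empty closed subsemilattice of $S$ has a least element.
\end{lemma}

\begin{proof}
Let $A$ be up-directed. By compactness, the sets $\overline{A\cap{\uparrow}a}$, $a\in A$, have a common point $c$. Since the sets ${\uparrow}a$ are closed, $c$ is an upper bound of $A$. If $b$ is another upper bound, then $c\in\overline A\subset{\downarrow}b$, because ${\downarrow}b$ is closed. So $c=\sup A$. The down-directed case is symmetric, and subsemilattices are down-directed.
\end{proof}

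By a {\em scale at a point} $y\in S$ we understand a sequence $(W_n)_{n\in\w}$ of closed neighborhoods of $y$ such that $W_{n+1}W_{n+1}\subset W_n$ for all $n$. By idempotence, a scale is decreasing. Its {\em kernel} $\bigcap_{n\in\w}W_n$ is a closed subsemilattice containing $y$. Since the operation is continuous and $S$ is regular, each closed neighborhood of $y$ is the first term of some scale at $y$.

\begin{lemma}\label{l:liminf}
If a Scott-open set $U\subset S$ contains the kernel of a scale $(W_n)_{n\in\w}$, then $W_n\subset U$ for some $n$.
\end{lemma}

\begin{proof}
Otherwise we can choose $v_n\in W_{n+1}\setminus U$ for all $n\in\w$. For fixed $m$, downward induction on $n\le m$ gives $v_n\cdots v_m\in W_n$. By Lemma~\ref{l:mono}, the element
$$u_n=\inf_{m\ge n}v_n\cdots v_m$$
belongs to the closed set $W_n$. The sequence $(u_n)_{n\in\w}$ is increasing. By the same lemma, its supremum $u$ belongs to $\overline{\{u_k:k\ge n\}}\subset W_n$ for every $n$, and hence $u\in U$. Since $U$ is Scott-open, $u_n\in U$ for some $n$. Then $v_n\ge u_n$ also belongs to $U$, a contradiction.
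\end{proof}

\begin{proposition}[Lawson]\label{p:scott}
A subset of $S$ is Scott-open if and only if it is an open upper set.
\end{proposition}

\begin{proof}
Open upper sets are Scott-open by Lemma~\ref{l:mono}. Conversely, let $U$ be Scott-open and $y\in U$. Let $\mathcal L$ be the family of kernels of scales at $y$. It is closed under finite intersections, and $\bigcap\mathcal L=\{y\}$. The least elements $\min L$, $L\in\mathcal L$, form an up-directed set. For each $L_0\in\mathcal L$ this set has the cofinal subset
$$\{\min L:L\in\mathcal L,\ L\subset L_0\}\subset L_0.$$
By Lemma~\ref{l:mono}, its supremum belongs to every $L_0\in\mathcal L$ and so equals $y$. Hence $\min L\in U$ for some $L\in\mathcal L$, which gives $L\subset U$. By Lemma~\ref{l:liminf}, $U$ is a neighborhood of $y$.
\end{proof}

\begin{corollary}\label{c:lc}
The space $\Sigma S$ is locally compact. If $S$ is metrizable, then $\Sigma S$ is second-countable.
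\end{corollary}

\begin{proof}
For an open set $O\subset S$ the upper set ${\uparrow}O=\bigcup_{u\in O}\{z\in S:uz\in O\}$ is open, and hence Scott-open. Let $U$ be a Scott-open neighborhood of $y$. By Proposition~\ref{p:scott}, there is an open set $O$ with $y\in O\subset\overline O\subset U$, and $\overline O$ is compact in $\Sigma S$. Then ${\uparrow}\overline O\subset U$ is a compact neighborhood of $y$ in $\Sigma S$. The same argument shows that the sets ${\uparrow}O$, where $O$ runs over a base of $S$, form a base of $\Sigma S$.
\end{proof}

\section{The space $X$}\label{s:space}

Let $\IN=\{1,2,\dots\}$ and $J=(0,1]$. Fix pairwise disjoint sets $I_n$, $n\in\IN$, which are disjoint from $[0,1]$ and have cardinality $|I_n|=2^n$. Put
$$D=\bigcup_{n\in\IN}I_n\quad\mbox{and}\quad X=D\cup J.$$
For a set $A\subset X$ and $n,m\in\IN$ define the following numbers in $[0,1]$:
$$
\delta_n(A)=\tfrac1n\log_2\max\{1,|A\cap I_n|\},\qquad
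s_m(A)=\sup_{n\ge m}\delta_n(A),\qquad
\delta(A)=\inf_{m\in\IN}s_m(A).
$$
They depend only on $A\cap D$ and are monotone in $A$. The cardinality of a union of two finite sets is at most twice the larger of their cardinalities. Therefore
\begin{equation}\label{eq:max}
\max\{s_m(A),s_m(B)\}\le s_m(A\cup B)\le\max\{s_m(A),s_m(B)\}+\tfrac1m,
\end{equation}
and consequently $\delta(A\cup B)=\max\{\delta(A),\delta(B)\}$.

Let $\F$ be the family of all sets $F\subset X$ such that
\begin{itemize}
\item $F\cap J$ is closed in the Euclidean topology of $J$, and
\item $(0,\delta(F)]\subset F$.
\end{itemize}
This family contains $\emptyset$ and $X$. By the above properties of $\delta$, it is closed under finite unions and arbitrary intersections. We endow $X$ with the topology whose closed sets are the members of $\F$. Then $J$ is a closed subspace carrying its Euclidean topology, and $\{a\}$ is closed and open for each $a\in D$.

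Call a set $T\subset D$ {\em thin} if $|T\cap I_n|\le1$ for all $n\in\IN$. A thin set has $\delta(T)=0$ and hence is closed in $X$.

\begin{lemma}\label{l:thin}
Let $Z$ be a topological space with $D\subset Z\subset X$ as sets, in which all thin sets are closed. If an open set $V\subset Z$ has $\delta(Z\setminus V)<1$, then $V\not\ll Z$.
\end{lemma}

\begin{proof}
For all sufficiently large $n$ we have $\delta_n(Z\setminus V)<1$, so we can choose $a_n\in V\cap I_n$. The open sets $Z\setminus\{a_n:n\ge m\}$ increase with $m$ and cover $Z$, but none of them contains $V$.
\end{proof}

\begin{lemma}\label{l:X}
The space $X$ is a sober $KC$-space, and it is not core-compact.
\end{lemma}

\begin{proof}
Let $K\subset X$ be compact. Thin sets are closed and discrete, so $K$ contains no infinite thin set. Hence $K\cap D$ is finite and $\delta(K)=0$. The set $K\cap J$ is compact and thus closed in $J$. So $K\in\F$, which shows that $X$ is a $KC$-space, and in particular a $T_1$-space.

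Let $F$ be an irreducible closed set. If $F$ contains a point $a\in D$, then $F=\{a\}$, because $\{a\}$ is closed and open. Otherwise $F$ lies in the Hausdorff space $J$ and again is a singleton. So $X$ is sober.

Finally, let $V$ be an open neighborhood of a point $x\in J$. The interval $(0,\delta(X\setminus V)]$ is disjoint from $V$, so $\delta(X\setminus V)<x\le 1$. By Lemma~\ref{l:thin}, $V\not\ll X$.
\end{proof}

\section{A compact topology on the closed sets of $X$}\label{s:compact}

Let $2^D$ be the power set of $D$ with the topology of the Cantor cube. Each function $\delta_n$ is continuous on $2^D$. Let $\K$ be the space of non-empty compact subsets of $[0,1]$ with the Hausdorff metric $d_H$. It is compact, the map $r\mapsto[0,r]$ from $[0,1]$ to $\K$ is continuous, and
$$d_H(K\cup L,K'\cup L')\le\max\{d_H(K,K'),d_H(L,L')\}.$$
A decreasing sequence in $\K$ converges to its intersection.

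For $F\in\F$ and $m\in\IN$ put
$$F^{(m)}=(F\cap J)\cup[0,s_m(F)]\in\K.$$
Since $s_m(F)=\max\{\delta_m(F),s_{m+1}(F)\}$ and $(0,\delta(F)]\subset F$, we have
\begin{equation}\label{eq:rec}
F^{(m)}=F^{(m+1)}\cup[0,\delta_m(F)]\quad\mbox{and}\quad\bigcap_{m\in\IN}F^{(m)}=\{0\}\cup(F\cap J).
\end{equation}
The second equality shows that the map
$$e:\F\to 2^D\times\K^{\IN},\qquad e:F\mapsto\big(F\cap D,(F^{(m)})_{m\in\IN}\big),$$
is injective. We give $\F$ the topology that makes $e$ a topological embedding.

\begin{lemma}\label{l:comp}
The space $\F$ is compact and metrizable.
\end{lemma}

\begin{proof}
Consider the set
$$P=\big\{(A,(K_m)_{m\in\IN})\in 2^D\times\K^\IN:K_m=K_{m+1}\cup[0,\delta_m(A)]\mbox{ for all }m\in\IN\big\}.$$
It is closed in the compact metrizable space $2^D\times\K^\IN$, and $e(\F)\subset P$ by (\ref{eq:rec}). It suffices to check that $P\subset e(\F)$.

Take $(A,(K_m)_{m\in\IN})\in P$. The sets $K_m$ decrease and contain $0$. Put $K=\bigcap_{m\in\IN}K_m$. For $l>m$ we have
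$$K_m=K_l\cup\big[0,\max_{m\le n<l}\delta_n(A)\big].$$
Passing to the limit in $\K$ as $l\to\infty$, we obtain $K_m=K\cup[0,s_m(A)]$. In particular, $[0,\delta(A)]\subset K_m$ for all $m$, so $[0,\delta(A)]\subset K$. Therefore the set $F=A\cup(K\setminus\{0\})$ belongs to $\F$, and $F^{(m)}=K_m$ for all $m$.
\end{proof}

\begin{lemma}\label{l:cont}
The map $\F\times\F\to\F$, $(F,G)\mapsto F\cup G$, is continuous.
\end{lemma}

\begin{proof}
The map $(F,G)\mapsto(F\cup G)\cap D$ is continuous, so we only need to prove the continuity of $\Phi:(F,G)\mapsto(F\cup G)^{(m)}$ for a fixed $m\in\IN$. For $l>m$ consider the continuous maps
$$r_l(F,G)=\max_{m\le n<l}\delta_n(F\cup G)\quad\mbox{and}\quad\Phi_l(F,G)=F^{(l)}\cup G^{(l)}\cup[0,r_l(F,G)].$$
Writing $E=((F\cup G)\cap J)\cup[0,r_l(F,G)]$, we get
$$\Phi(F,G)=E\cup[0,s_l(F\cup G)]\quad\mbox{and}\quad\Phi_l(F,G)=E\cup[0,\max\{s_l(F),s_l(G)\}].$$
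By (\ref{eq:max}), $d_H(\Phi(F,G),\Phi_l(F,G))\le\frac1l$. So $\Phi$ is the uniform limit of the continuous maps $\Phi_l$.
\end{proof}

It may help to see how local compactness fails in this topology. Any sequence of singletons $\{a_n\}\subset I_n$ converges in $\F$ to $\emptyset$, whereas the finite unions $I_n$ of such singletons converge to $J$.

\section{The Key Lemma}\label{s:key}

In this section $X$ is an arbitrary space. For Scott-open families $\V,\U\subset\Op(X)$ the relation $\V\ll\U$ is understood in the space $\Sigma\Op(X)$.

We shall use the interpolation property of continuous lattices \cite[Sections I-1 and II-1]{GHKLMS} in the following form: {\em if $Z$ is core-compact and $V\in\Op(Z)$, then the family $\{U\in\Op(Z):V\ll U\}$ is Scott-open.}

\begin{lemma}\label{l:below}
If an open set $H\subset X$ is contained in all members of a Scott-open family $\V\subset\Op(X)$, then $H\ll G$ for every $G\in\V$.
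\end{lemma}

\begin{proof}
The union of an open cover of $G$ belongs to $\V$. Hence the union of some finite subfamily belongs to $\V$, and so contains $H$.
\end{proof}

The next lemma replaces Lemma~\ref{l:mono} when no Hausdorff topology is available. Infima are taken in the complete lattice $\Op(X)$.

\begin{lemma}\label{l:inf}
Let $\W\ll\U$ be Scott-open families in $\Op(X)$. Each non-empty family $\mathcal S\subset\W$ that is closed under finite intersections has $\inf\mathcal S\in\U$.
\end{lemma}

\begin{proof}
The Scott-open families $\Op(X)\setminus{\downarrow}P$, $P\in\mathcal S$, form an up-directed system with union $\Op(X)\setminus{\downarrow}\inf\mathcal S$. If $\inf\mathcal S\notin\U$, then this union contains the upper set $\U$. Hence $\W\subset\Op(X)\setminus{\downarrow}P$ for some $P\in\mathcal S$, which contradicts $P\in\W$.
\end{proof}

\begin{lemma}\label{l:key}
Assume that $\Sigma\Op(X)$ is core-compact. If $G$ is an open neighborhood of a point $x\in X$ and the set $K=G\cap\theta(x)$ is compact, then $x\in H\ll G$ for some open set $H\subset X$.
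\end{lemma}

\begin{proof}
Since $K$ is compact, the family $\U=\{U\in\Op(X):K\subset U\}$ is Scott-open, and it contains $G$. Choose a Scott-open family $\W$ with $G\in\W\ll\U$. For $P\in\Op(X)$ put
$$\A(P)=\{V\in\Op(X):P\cap V\in\W\}.$$
Each family $\A(P)$ is Scott-open, and the map $P\mapsto\A(P)$ is monotone and preserves up-directed unions.

For an open neighborhood $N$ of $x$ write $N^\perp=X\setminus\overline N$. For such $N$ and a Scott-open family $\V\ni G$ let
$$\G(N,\V)=\{P\in\Op(X):\V\ll\A(P\cup N^\perp)\}.$$
By the interpolation property, applied to $Z=\Sigma\Op(X)$, the family $\G(N,\V)$ is Scott-open. It grows when $N$ and $\V$ shrink, so these families form an up-directed system.

We claim that this system covers $\U$. Let $P\in\U$. The sets $N^\perp$ form an up-directed family with union $X\setminus\theta(x)$, and $G\subset P\cup(X\setminus\theta(x))$. So the sets $(P\cup N^\perp)\cap G$ form an up-directed family with union $G\in\W$. Hence $G\in\A(P\cup N^\perp)$ for some $N$. The core-compactness of $\Sigma\Op(X)$ gives a Scott-open family $\V$ with $G\in\V\ll\A(P\cup N^\perp)$. Thus $P\in\G(N,\V)$, as claimed.

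Since $\W\ll\U$, we can fix $N$ and $\V\ni G$ such that $\W\subset\G(N,\V)$. In particular,
\begin{equation}\label{eq:absorb}
(P\cup N^\perp)\cap V\in\W\quad\mbox{for all $P\in\W$ and $V\in\V$.}
\end{equation}
Consider the family
$$\mathcal S=\{(V_1\cap\dots\cap V_n)\cup N^\perp:n\in\w,\ V_1,\dots,V_n\in\V\},$$
where the empty intersection is $X$. It is closed under finite intersections. By induction on $n$ we show that $\mathcal S\subset\W$. For $n=0$ we have $X\in\W$. If $P=(V_1\cap\dots\cap V_n)\cup N^\perp$ belongs to $\W$ and $V_{n+1}\in\V$, then $P\cap V_{n+1}\in\W$ by (\ref{eq:absorb}). So the larger set $(V_1\cap\dots\cap V_{n+1})\cup N^\perp$ belongs to $\W$, too.

By Lemma~\ref{l:inf}, $\inf\mathcal S\in\U$, and hence $x\in K\subset\inf\mathcal S$. Therefore $H=N\cap\inf\mathcal S$ is an open neighborhood of $x$. For every $V\in\V$ we have $H\subset N\cap(V\cup N^\perp)\subset V$. By Lemma~\ref{l:below}, $H\ll G$.
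\end{proof}

\section{Proofs of Theorems~\ref{main1} and \ref{main2}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $X$ be the space from Section~\ref{s:space}. It satisfies (1) by Lemma~\ref{l:X}. Complementation is an isomorphism between the semilattices $(\F,\cup)$ and $(\Op(X),\cap)$. By Lemmas~\ref{l:comp} and \ref{l:cont}, $\Op(X)$ is a compact metrizable semilattice.

Next, let $Y=D\cup(J\cap\IQ)$, and let $\F_Y$ consist of $Y$ and all sets
$$A\cup((0,t]\cap\IQ),\quad\mbox{where $A\subset D$ and $\delta(A)\le t<1$.}$$
This family contains $\emptyset$ and is closed under finite unions and arbitrary intersections. We take it as the family of closed sets of $Y$. The resulting space is $T_0$, because the singletons in $D$ and the sets $(0,q]\cap\IQ$ with $q<1$ are closed. All thin sets are closed in $Y$, and each non-empty open set $V\subset Y$ has $\delta(Y\setminus V)<1$. So (2) follows from Lemma~\ref{l:thin}.

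To topologize $\F_Y$, consider the subsemilattice
$$\F_0=\{A\cup(0,t]:A\subset D,\ \delta(A)\le t\le1\}$$
of $(\F,\cup)$ and its subset $\mathcal I=\{F\in\F_0:1\in F\}$. By (\ref{eq:rec}), a set $F\in\F$ belongs to $\F_0$ if and only if all the sets $F^{(m)}$ are connected, and $1\in F$ if and only if $1\in F^{(m)}$ for all $m$. Both conditions are closed, so $\F_0$ and $\mathcal I$ are compact.

Define $h:\F_0\to\F_Y$ by $h(F)=Y$ for $F\in\mathcal I$ and $h(F)=F\cap Y$ for $F\notin\mathcal I$. The map $h$ is surjective and preserves finite unions, and its only fiber with more than one point is $\mathcal I$. Hence the quotient topology on $\F_Y$ is compact and metrizable. The map $h\times h$ is a continuous surjection between compact Hausdorff spaces and so is a quotient map. It follows that the operation of union on $\F_Y$ is continuous. Passing to complements, we see that $\Op(Y)$ is a compact metrizable semilattice. This proves (3).

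The semilattice order on $\Op(X)$ and $\Op(Y)$ is inclusion, so (4) follows from (3) and Corollary~\ref{c:lc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
In a Hausdorff space $\theta(x)=\{x\}$ for all $x$, so (1) is a special case of (2).
\smallskip

Assume (2), and let $U$ be an open neighborhood of a point $x$. Choose a compact set $K$ that is open in $\theta(x)$ and satisfies $x\in K\subset U$. There is an open set $G\subset U$ with $G\cap\theta(x)=K$. Lemma~\ref{l:key} gives an open set $H$ with $x\in H\ll G$, and then $H\ll U$.
\smallskip

Assume (3). For $x\in X$ let $\U_x=\{U\in\Op(X):x\in U\}$. We claim that for each Scott-open family $\W\subset\Op(X)$ the set
$$H(\W)=\{x\in X:\W\ll\U_x\}$$
is open. Let $p:C\to X$ be a continuous map from a core-compact space, and let $c\in p^{-1}(H(\W))$. For an open neighborhood $B$ of $c$ put
$$\mathcal E_B=\{U\in\Op(X):B\ll p^{-1}(U)\}.$$
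Since $C$ is core-compact, these families are Scott-open and form an up-directed system with union $\U_{p(c)}$. By the interpolation property for $\Sigma\Op(X)$, we have $\W\ll\mathcal E_B$ for some $B$. As $\mathcal E_B\subset\U_{p(b)}$ for all $b\in B$, we get $B\subset p^{-1}(H(\W))$. So $p^{-1}(H(\W))$ is open, and the claim follows.

Now let $G$ be an open neighborhood of a point $x$. Choose a Scott-open family $\W$ with $G\in\W\ll\U_x$. Then $H(\W)$ is an open neighborhood of $x$ contained in all members of $\W$. By Lemma~\ref{l:below}, $H(\W)\ll G$.
\end{proof}

\section{Some Comments and Open Problems}

In the space $X$ of Section~\ref{s:space} we have $\theta(a)=\{a\}$ for $a\in D$ and $\theta(x)=J$ for $x\in J$. Thus the word ``open'' cannot be dropped from Theorem~\ref{main2}(2), even if all the subspaces $\theta(x)$ are metrizable.

For a space $Z$ put $Z_0=Z$ and $Z_{n+1}=\Sigma\Op(Z_n)$. The phenomenon of Theorem~\ref{main1} can occur only at the first step of this sequence.

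\begin{corollary}
If $Z_n$ is core-compact for some $n\in\w$, then $Z_n$ is core-compact for all $n\ge1$.
\end{corollary}

\begin{proof}
Core-compactness passes from $Z_n$ to $Z_{n+1}$. For a complete lattice $L$, the supremum map from the algebraic lattice of ideals of $L$ onto $L$ is a quotient map for the Scott topologies. So $\Sigma L$ is core-compactly generated. By Theorem~\ref{main2}(3), for $n\ge 1$ core-compactness also passes from $Z_{n+1}$ to $Z_n$.
\end{proof}

For any space, the maps $U\mapsto\chi_U(y)$ are Scott-continuous lattice homomorphisms to $\{0,1\}$ that separate open sets. Nevertheless, the lattice $\Op(Y)$ from Theorem~\ref{main1} has the extreme property of Lawson's example \cite{L70}.

\begin{corollary}
Each continuous semilattice homomorphism $f$ from the compact semilattice $\Op(Y)$ to $([0,1],\min)$ is constant.
\end{corollary}

\begin{proof}
Otherwise $f(\emptyset)<r<f(Y)$ for some $r$. By Lemma~\ref{l:mono}, the closed subsemilattice $f^{-1}([r,1])$ has a least element $V$, and $V\ne\emptyset$. The set $V$ is contained in all members of the family $f^{-1}((r,1])\ni Y$, which is Scott-open by Proposition~\ref{p:scott}. By Lemma~\ref{l:below}, $V\ll Y$, contrary to Theorem~\ref{main1}(2).
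\end{proof}

We finish with three questions. The first asks for a point-free version of Theorem~\ref{main2}(1).

\begin{problem}
Is a regular frame $L$ continuous whenever $\Sigma L$ is core-compact?
\end{problem}

\begin{problem}
Is a countable sober space $Z$ locally compact whenever $\Sigma\Op(Z)$ is core-compact?
\end{problem}

\begin{problem}
Is each compact semilattice with a greatest element a continuous homomorphic image of a compact semilattice of the form $\Op(Z)$?
\end{problem}

\end{document}
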